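\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\Vertex}{\mathsf{Vertex}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\Link}{\mathsf{Link}}

\title{Online Padded Decompositions for Every Metric,\\ at a Price of $2^{\log^* n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
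A padded decomposition is a random partition of a metric space into clusters of bounded diameter that rarely cuts a small ball. In the online setting, only distances are revealed, and each point must join a cluster when it arrives. Bhore, Filtser and T\'oth (2024) constructed online padded decompositions for doubling metrics and asked for such decompositions for planar and minor-free metrics, where the best known padding parameter was the general bound $O(\log n)$.

We show that the worst-case ratio between the online and the offline padding parameter is $\Theta(2^{\log^* n})$. Our first result is a single online algorithm, using no prior knowledge, that achieves padding $O(\beta\cdot 2^{\log^* n})$ on every metric with offline padding $\beta$. On $K_r$-minor-free metrics it achieves $O(\log r+2^{\log^* n})$. Our second result is a matching lower bound, which holds even for metrics within a factor $2$ of an ultrametric. We also prove a lower bound of $\Omega(\log^* n)$ for series-parallel graphs. Thus planar metrics have nearly constant online padding, but not constant online padding.

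Next, we turn to online embeddings. Planar metrics of aspect ratio $\Phi$ embed deterministically online into $\ell_2$ with distortion $O(2^{\log^* n}\sqrt{\log\Phi})$, and stochastically into ultrametrics with expected distortion $O(2^{\log^* n}\log\Phi)$. Some dependence on $n$ is necessary: for large $n$, every online embedding of series-parallel metrics into $\ell_2$, $L_1$ or trees has distortion at least $\Phi/2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many algorithms for metric problems begin by breaking the space at random into pieces of small diameter. The quality of this step controls the distortion of embeddings into trees and Euclidean space, flow-cut gaps, and Lipschitz extension constants \cite{KPR93,Bar96,Rao99,LN05}. When the metric is revealed one point at a time, the pieces have to be formed before the space is known. This paper determines how much that costs.

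\smallskip\noindent\textbf{Padded Decompositions.}
A random partition of a finite metric space $(X,d)$ is \emph{$(\beta,\Delta)$-padded} if its clusters have diameter at most $\Delta$ and
\[
\Pr[\text{the ball }B(x,R)\text{ meets more than one cluster}]\le \beta\cdot\frac R\Delta
\qquad\text{for all }x\in X,\ R>0 .
\]
We call $\beta\ge1$ the \emph{padding parameter}, and say that $X$ is \emph{$\beta$-decomposable} if it has such a partition for every $\Delta$. One can take $\beta=O(\log n)$ for all $n$-point metrics \cite{Bar96}, and $\beta=O(\ddim)$ for metrics of doubling dimension $\ddim$ \cite{GKL03}. For planar metrics $\beta=O(1)$ \cite{KPR93}, and for $K_r$-minor-free metrics $\beta=O(\log r)$ \cite{CF25}.

\smallskip\noindent\textbf{Online Decompositions and Embeddings.}
We use the model of \cite{IMSZ10,BFU20,BFT24}.

\begin{definition}[Online Decomposition]
An oblivious adversary fixes a metric space $X=\{x_1,\dots,x_n\}$. At time $i$, the algorithm learns the distances from $x_i$ to $x_1,\dots,x_{i-1}$, and irrevocably gives $x_i$ a label. The clusters are the label classes. The padding parameter of the algorithm is that of the final random partition.
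\end{definition}

An \emph{online embedding} is defined in the same way, with the label replaced by an image in a host space. We call an input planar, or $K_r$-minor-free, if it is a subset of the shortest path metric of a weighted graph of that kind. The graph is never shown to the algorithm, and $n$ counts only the points that arrive.

Bartal's ball carving works online and gives $\beta=O(\log n)$ \cite{IMSZ10,BFU20}. Bhore, Filtser and T\'oth \cite{BFT24} obtained $\beta=O(\ddim)$ online, and built their embeddings and their oblivious matching algorithm on it. The offline constructions for minor-free graphs are of a different nature, since they measure distances inside induced subgraphs, which an online algorithm cannot see. This led to the following question \cite[Section~11, Problem~6]{BFT24}, open even for planar graphs and for graphs of bounded treewidth.

\begin{question*}[\cite{BFT24}]
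Can the padded decompositions of minor-free metrics be matched by an online algorithm?
\end{question*}

\subsection{Our Results}

The answer is that they can be matched up to a factor $2^{\log^* n}$, but not up to a constant. Moreover, the positive part holds for every metric. Table~\ref{tab:results} gives a summary.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Online object & Input & Padding or distortion & Reference\\ \hline
Decomposition & General & $O(\log n)$ & \cite{IMSZ10,BFU20}\\
 & Doubling & $O(\ddim)$ & \cite{BFT24}\\
 & $\beta$-decomposable & $O(\beta\cdot2^{\log^*n})$ & Corollary~\ref{cor:main}\\
 & $K_r$-minor-free & $O(\log r+2^{\log^*n})$ & Corollary~\ref{cor:main}\\
 & $2$-decomposable & $\Omega(2^{\log^*n})$ & Theorem~\ref{thm:lb}\\
 & Series-parallel & $\Omega(\log^*n)$ & Theorem~\ref{thm:lb}\\ \hline
Stochastic embedding & General & $O(\log n\cdot\log\Phi)$ & \cite{IMSZ10,BFU20}\\
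into ultrametrics & Planar & $O(2^{\log^*n}\log\Phi)$ & Theorem~\ref{thm:emb}\\ \hline
Deterministic embedding & General & $O(\log n\cdot\sqrt{\log\Phi})$ & \cite{BFT24}\\
into $\ell_2$ & Planar & $O(2^{\log^*n}\sqrt{\log\Phi})$ & Theorem~\ref{thm:emb}\\
 & Series-parallel & $\Omega(\sqrt{\log\Phi})$ & \cite{NR20,BFT24}\\ \hline
Into $\ell_2$, $L_1$ or trees & Series-parallel & $\Omega(\min\{\Phi,\log^*n\})$ & Theorem~\ref{thm:emblb}\\ \hline
\end{tabular}
\caption{\small New and previous bounds. Here $\Phi\ge2$ is the aspect ratio.}
\label{tab:results}
\end{table}

\subsubsection{Padded Decompositions}

We state the upper bound in terms of a fractional version of sparse covers, which includes both padded decompositions and ordinary sparse covers as special cases.

\begin{definition}[Cover]
A \emph{$(\sigma,s,\Delta)$-cover} of $X$ is a finite family of nonempty sets of diameter at most $\Delta$, with nonnegative weights, such that
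\begin{enumerate}\itemsep0pt
\item the sets containing any given point have total weight at least $1$, and
\item the sets meeting any given ball of radius $\Delta/\sigma$ have total weight at most $s$.
\end{enumerate}
For $\sigma,s\ge1$, the space $X$ is \emph{$(\sigma,s)$-coverable} if it has such a cover for every $\Delta>0$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an online algorithm that, given only $\Delta$, samples a partition into clusters of diameter at most $\Delta$ with the following property. If the prefix $\{x_1,\dots,x_i\}$ is $(\sigma,s)$-coverable, then for every $R>0$,
\[
\Pr[B(x_i,R)\text{ meets more than one cluster}]\le O\big(\sigma(\log s+2^{\log^* i})\big)\cdot\frac R\Delta .
\]
The ball includes the points that arrive after $x_i$. Each point is processed in expected polynomial time.
\end{theorem}

\begin{corollary}\label{cor:main}
The algorithm has padding parameter $O(\beta\cdot 2^{\log^*n})$ on $\beta$-decomposable inputs, $O(\log r+2^{\log^*n})$ on $K_r$-minor-free inputs, and $O(\log n)$ on all inputs.
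\end{corollary}

Our second result shows that the factor $2^{\log^*n}$ is optimal. A metric $d$ is a \emph{near-ultrametric} if $u\le d\le 2u$ for some ultrametric $u$. Near-ultrametrics are $2$-decomposable, even deterministically.

\begin{theorem}\label{thm:lb}
Every randomized online decomposition algorithm, even one that knows $n$ and the class of the input, has padding parameter
\begin{enumerate}\itemsep0pt
\item[(a)] $\Omega(2^{\log^*n})$ on some $n$-point near-ultrametric, and
\item[(b)] $\Omega(\log^*n)$ on the shortest path metric of some $n$-vertex series-parallel graph.
\end{enumerate}
Both bounds hold even if one only asks that each pair $x,y$ be separated with probability at most $\beta\cdot d(x,y)/\Delta$.
\end{theorem}

Ultrametrics are tree metrics. Hence the optimal online padding is $\Theta(2^{\log^*n})$ for metrics within distortion $2$ of a planar metric. For exactly planar metrics we leave a gap between $\log^*n$ and $2^{\log^*n}$.

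\subsubsection{Metric Embeddings}

\begin{theorem}\label{thm:emb}
Let the input be $(\sigma,s)$-coverable with aspect ratio $\Phi$, and put $\gamma=\sigma(\log s+2^{\log^*n})$. With no prior knowledge, one can maintain
\begin{enumerate}\itemsep0pt
\item[(a)] a dominating stochastic online embedding into ultrametrics with expected distortion $O(\gamma\log 2\Phi)$;
\item[(b)] a deterministic online embedding into $\ell_2$ with distortion $O(\gamma\sqrt{\log 2\Phi})$.
\end{enumerate}
\end{theorem}

For planar metrics $\gamma=O(2^{\log^*n})$, so part (b) is within this factor of the $\Omega(\sqrt{\log\Phi})$ lower bound of \cite{NR20,BFT24}. Offline, planar metrics embed into $\ell_2$ with distortion $O(\sqrt{\log\Phi})$ \cite{Rao99}, and series-parallel metrics embed into $L_1$ with constant distortion \cite{GNRS04}. Online, the situation is very different. As a function of $\Phi$ alone, no embedding is substantially better than mapping the points to a regular simplex. Below, $\tow(k)$ is a tower of $k$ twos.

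\begin{theorem}\label{thm:emblb}
For every integer $\Phi\ge2$, every deterministic or stochastic online embedding into $\ell_2$, $L_1$ or trees has (expected) distortion at least $\Phi/2$ on some series-parallel metric with aspect ratio $\Phi$ and $\tow(\Phi+4)$ points. If $\Phi=2^j$, the same holds for a near-ultrametric with $\tow(j+5)$ points.
\end{theorem}

\subsection{Technical Ideas}

\noindent\textbf{From Partitions to Times.}
We do not imitate any particular offline construction. At each time $t$, we compute a good decomposition of the current prefix $X_t$ by linear programming, and extend it to all points, present or future, within a small distance $\delta$ of $X_t$. A new point $x$ may use the decomposition of any time between the first moment at which $d(x,X_t)\le\delta$ and its own arrival. If nearby points choose the same time, they inherit the offline guarantee.

The choice is based on the function $t\mapsto d(x,X_t)$. This function is nonincreasing. It is known completely when $x$ arrives, because it is zero from then on. For two points $x,y$, the functions differ by at most $d(x,y)$ everywhere. So all geometry disappears, and we are left with one question: how to choose an approximate zero of a monotone function on $\{1,\dots,n\}$, stably under small perturbations in the supremum norm.

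\smallskip\noindent\textbf{Stable Selection of a Zero.}
It is enough to agree on the \emph{length} of a dyadic interval that contains the zero robustly, while no interval of half that length does so by a wide margin. An endpoint or the midpoint of that interval is then an approximate zero. Choosing the length is the same problem on a domain of size about $\log n$. Each level of this recursion doubles the error, which gives $2^{\log^*n}$.

\smallskip\noindent\textbf{The Lower Bound.}
Suppose that many points are each clustered with a common later point with probability $p$. Then two of them are clustered together with probability at least $p^2/2$. If the earlier points can be twice as far from each other as from the later point, we have forced the algorithm to keep a pair together at twice the distance. We want to repeat this until the distance exceeds $\Delta$.

The obstacle is that the algorithm sees the distances, and can guess where the later point is going to appear. The adversary therefore surrounds every move with many decoy copies of the past, and decides only afterwards which copy is the real one. Each round of this hiding costs one exponential in the number of points. In a near-ultrametric, a round doubles the distance. In a series-parallel graph, it adds one to the distance. Playing many copies of the construction in parallel extends the argument from partitions to arbitrary maps into Hilbert space.

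\subsection{Related Work}

\noindent\textbf{Online Embeddings.}
The subject was initiated by Indyk et al.\ \cite{IMSZ10} and developed in \cite{BFU20,NR20,BFT24}. Our passage from decompositions to embeddings follows Bartal \cite{Bar96} and Rao \cite{Rao99}, and the derandomization by viewing random vectors as points of $L_2$ is from \cite{BFT24}. Coester and Huang \cite{CH26} study a relaxed model in which embedded distances may shrink over time. We allow no changes to earlier decisions.

\smallskip\noindent\textbf{Offline Decompositions.}
Krauthgamer and Roughgarden \cite{KR11} used linear programming to approximate the best decomposition of a given metric. Lee and Naor \cite{LN05} extended random partitions of a subset to the ambient space. Conroy and Filtser \cite{CF25} converted sparse covers into padded decompositions. Section~\ref{sec:extend} and the linear program of Section~\ref{sec:alg} are variants of these ideas.

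\smallskip\noindent\textbf{Interior Points.}
The recursion in Section~\ref{sec:select} adapts one used for differentially private quasi-concave optimization and interior points \cite{BNS13,BNSV15}, and for reproducible medians \cite{ILPS22}. It is also close to the coin tossing of Cole and Vishkin \cite{CV86}. Cohen et al.\ \cite{CLNSS23} showed that the error of private quasi-concave optimization is $\widetilde\Theta(2^{\log^*N})$ on a domain of size $N$. We need stability on a whole ball and a bound without lower order factors, so we give a full proof. A lower bound for the selection problem would not imply Theorem~\ref{thm:lb}, since an online algorithm need not work by selecting times.

\smallskip\noindent\textbf{Ramsey Theory.}
Our lower bound borrows from the Erd\H{o}s--Rado argument \cite{ER52}, which pays one exponential per level, and from partite amalgamation \cite{NR81}. Related adversaries that glue copies of forests appear in online Ramsey theory \cite{GHK04}.

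\section{Preliminaries}

\paragraph{Notation.}
We write $X_t=\{x_1,\dots,x_t\}$, with $X_t=X$ for $t>n$. Balls are closed. The aspect ratio is the largest distance divided by the smallest nonzero distance. Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and let $\log^*n$ be the least $k$ with $\tow(k)\ge n$. The expected distortion of a stochastic embedding is the distortion of the expected distances. Series-parallel means $K_4$-minor-free. Running times count arithmetic operations and samples of real random variables.

\paragraph{Covers.}
We use the sparse cover theorem of Conroy and Filtser \cite{CF25} in the following form. For every $\Delta$, a weighted $K_r$-minor-free graph has a family of clusters of diameter at most $\Delta$ such that every ball of radius $\Delta/9$ lies in a cluster, and every vertex lies in $O(r^4)$ clusters.

\begin{observation}\label{obs:cover}
Subsets of a $(\sigma,s)$-coverable space are $(\sigma,s)$-coverable. A $\beta$-decomposable space is $(2\beta,2)$-coverable, a $K_r$-minor-free metric is $(9,O(r^4))$-coverable, and every $n$-point metric is $(1,n)$-coverable.
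\end{observation}

\begin{proof}
For subsets, intersect each set with the subset. For the last claim, take the singletons. For the other two, fix a radius $R$ and let $C^\circ=\{x:B(x,R)\subseteq C\}$. If $B(x,R)$ meets $C^\circ$, then $x\in C$. Given a $(\beta,\Delta)$-padded partition, take $R=\Delta/(2\beta)$ and give $C^\circ$ the weight $2\Pr[C\text{ is a cluster}]$. Given the cover of \cite{CF25}, take $R=\Delta/9$ and give each $C^\circ$ weight $1$.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Observation~\ref{obs:cover}.

\paragraph{Guarded Labelings.}
For the Euclidean embedding, each point needs a lower bound on its distance to all other clusters, including their future members. A \emph{guarded labeling} gives each point $x$ a label $\ell(x)$ and a \emph{margin} $\partial(x)\ge0$ such that, for all $x,y$,
\[
\partial(x)\le d(x,y)\ \text{ if }\ell(x)\ne\ell(y),\qquad
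\partial(x)\le \partial(y)+d(x,y)\ \text{ if }\ell(x)=\ell(y).
\]
If $\partial(x)>R$, then all of $B(x,R)$ has the same label. If each class carries a further guarded labeling, then the pair of labels, with the minimum of the two margins, is again guarded.

Our main example is a \emph{first-hit rule}. Given $1$-Lipschitz functions $\varphi_1,\varphi_2,\dots$, let $\ell(x)$ be the first $\nu$ with $\varphi_\nu(x)<0$, and let $\partial(x)=\min_{\nu\le\ell(x)}|\varphi_\nu(x)|$. This is guarded. For equal labels, $\partial$ is a minimum of the same $1$-Lipschitz functions. For different labels, the function indexed by the smaller label is negative at one of the points and nonnegative at the other.

\section{Online Padded Decompositions: Proof of Theorem~\ref{thm:main}}

We prove the following stronger statement.

\begin{theorem}\label{thm:guarded}
Given $\Delta$, one can sample online a guarded labeling whose classes have diameter at most $\Delta$, with the following property. If $X_i$ has a $(\sigma,s,\Delta/4)$-cover, then $\Pr[\partial(x_i)\le R]=O(\sigma(\log s+2^{\log^*i}))\cdot R/\Delta$ for all $R>0$. The label and the margin of a point are determined when it arrives.
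\end{theorem}

\subsection{Extending an Offline Decomposition}\label{sec:extend}

\begin{lemma}\label{lem:extend}
Let $Y\subseteq X$ carry a finite weighted family of nonempty subsets of diameter at most $D$. Suppose that each $y\in Y$ lies in sets of total weight at least $1$, and that $B(y,4\rho)$ meets sets of total weight at most $s$. Then $\{x\in X:d(x,Y)\le\rho\}$ has a random guarded labeling with classes of diameter at most $D+4\rho$ and
\[
\Pr[\partial(x)\le R]\le 4\ln(2s)\cdot R/\rho .
\]
The label and margin of $x$ depend only on the family, the random choices, and the distances from $x$ to $Y$.
\end{lemma}

\begin{proof}
Let $\lambda=\ln(2s)/\rho$. For $\nu=1,2,\dots$, independently draw a set $A_\nu$ with probability proportional to its weight $w_A$, and a radius $R_\nu\in[0,2\rho]$ with density proportional to $e^{-\lambda z}$. Apply the first-hit rule to $\varphi_\nu(x)=d(x,A_\nu)-R_\nu$. Almost surely every point gets a label, and the diameter bound is immediate.

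Fix $x$. We may assume $R\le\rho$, since otherwise the claimed bound exceeds $1$. Consider the first $\nu$ with $\varphi_\nu(x)\le R$. If $\varphi_\nu(x)<-R$, then $\partial(x)>R$. Therefore
\[
\Pr[\partial(x)\le R]\le\frac{\Pr[|\varphi_1(x)|\le R]}{\Pr[\varphi_1(x)\le R]} .
\]
Let $a_A=\max\{d(x,A)-R,0\}$, let $\cA$ consist of the sets with $a_A\le2\rho$, and put $Z=\sum_{A\in\cA}w_Ae^{-\lambda a_A}$. Choose $y\in Y$ with $d(x,y)\le\rho$. Every set in $\cA$ meets $B(y,4\rho)$, so $\cA$ has total weight at most $s$. The sets containing $y$ give $Z\ge e^{-\lambda\rho}=2s\,e^{-2\lambda\rho}$.

Up to a common normalizing factor, the numerator above is at most $(1-e^{-2\lambda R})Z\le2\lambda RZ$. The denominator is
\[
\sum_{A\in\cA}w_A\big(e^{-\lambda a_A}-e^{-2\lambda\rho}\big)\ge Z-s\,e^{-2\lambda\rho}\ge Z/2 .
\]
The ratio is thus at most $4\lambda R$.
\end{proof}

\subsection{Selecting a Time}\label{sec:select}

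A \emph{ramp} of length $N$ is a nondecreasing function $F$ on $\{0,\dots,N\}$ with $F(0)=-\infty$, $F(N)=+\infty$, and finite values elsewhere. We measure distances between ramps by $\|F-F'\|=\max_{0<t<N}|F(t)-F'(t)|$. An index $t\in\{1,\dots,N\}$ is a \emph{$\kappa$-crossing} of $F$ if $F(t)\ge-\kappa$ and $F(t-1)\le\kappa$.

Let $N_0=3$ and $N_{h+1}=2^{N_h-1}$. By induction, $N_h\ge\tow(h)+2$.

\begin{lemma}\label{lem:select}
For every $h\ge0$ there is a random map $S_h$ on ramps of length $N_h$ such that $S_h(F)$ is always a $(5\cdot2^h)$-crossing of $F$. For every $F$ and $R>0$, the probability that $S_h$ is nonconstant on the ball of radius $R$ around $F$ is at most $22R$.
\end{lemma}

\begin{proof}
We construct $S_h$ by induction, with error $\kappa_h$ and probability bound $L_hR$, where
\[
\eta_h=(3/2)^h,\qquad \kappa_0=1,\quad \kappa_{h+1}=2\kappa_h+2\eta_h,\qquad L_0=4,\quad L_{h+1}=L_h+6/\eta_h .
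\]
Summing geometric series gives $\kappa_h\le5\cdot2^h$ and $L_h\le22$.

For $h=0$, draw $\theta$ uniformly from $[0,1]$ and return the first $t$ with $F(t)\ge\theta$. This is a $1$-crossing. It can change within the ball only if $\theta$ is within $R$ of $F(1)$ or $F(2)$, which has probability at most $4R$.

For the step, write $\kappa=\kappa_h$, $\eta=\eta_h$ and $k=N_h-1$, and let $F$ have length $2^k$. The \emph{score} of an interval $I=(u,v]$ is $\score_F(I)=\min\{F(v),-F(u)\}$. Scores have three simple properties.
\begin{enumerate}\itemsep0pt
\item[(i)] The score increases under inclusion.
\item[(ii)] The scores of two disjoint intervals sum to at most $0$.
\item[(iii)] If an interval has nonnegative score, then so does one of its two halves.
\end{enumerate}
For (iii), take the left half if $F$ is nonnegative at the midpoint, and the right half otherwise.

For $0\le a\le k$, let $G_F(a)$ be the largest score of a dyadic interval of length $2^a$. Define
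\[
F^*(0)=-\infty,\qquad F^*(a+1)=G_F(a)-\kappa-\eta\quad(0\le a\le k).
\]
By (i), $F^*$ is a ramp of length $N_h$, and the map $F\mapsto F^*$ is $1$-Lipschitz. Let $a+1=S_h(F^*)$. Then $G_F(a)\ge\eta$, and $G_F(a-1)\le2\kappa+\eta$ if $a\ge1$. By (ii), there is a unique dyadic interval $I$ of length $2^a$ with positive score, and that score is at least $\eta$.

If $a=0$, return the only element of $I$, which is a $0$-crossing. Otherwise, by (iii), a half of $I$ has score in $[0,2\kappa+\eta]$. One endpoint $e$ of that half satisfies $|F(e)|\le2\kappa+\eta$. Draw $\theta$ uniformly from $[2\kappa+\eta,2\kappa+2\eta]$, independently of $S_h$. Among the two endpoints and the midpoint of $I$, return the leftmost $e$ with $|F(e)|\le\theta$. Since $F(e)$ is finite, $0<e<2^k$, and $e$ is a $\kappa_{h+1}$-crossing. This defines $S_{h+1}$.

It remains to check stability. We may assume $R<\eta$, as otherwise $L_{h+1}R\ge1$. Except with probability $L_hR$, all ramps $F'$ with $\|F'-F\|\le R$ yield the same $a$. They then yield the same $I$, because $\score_{F'}(I)\ge\eta-R>0$. They also yield the same output, unless $\theta$ is within $R$ of $|F(e)|$ for one of the three candidates $e$. This last event has probability at most $6R/\eta$.
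\end{proof}

Define the margin of a ramp by $\mu(F)=\inf\{\|F-F'\|:S_h(F')\ne S_h(F)\}$. Then $(S_h,\mu)$ is a guarded labeling of the space of ramps, and $\Pr[\mu(F)\le R]\le22R$.

\subsection{The Algorithm}\label{sec:alg}

\paragraph{Offline Plans.}
At time $t$, for $\sigma\in\{1,2,4,\dots\}$, let $s_t(\sigma)$ be the least $s$ for which there are functions $z_c:X_t\to[0,\infty)$, $c\in X_t$, with $z_c$ supported on $B(c,\Delta/4)$ and
\[
\sum_c z_c(y)\ge1,\qquad \sum_c\ \max_{y'\in X_t\cap B(y,\Delta/(4\sigma))}z_c(y')\le s\qquad\text{for all }y\in X_t .
\]
This is a linear program, and $1\le s_t(\sigma)\le t$. A $(\sigma,s,\Delta/4)$-cover of $X_t$ gives a feasible solution: choose a center in each set, and let $z_c(y)$ be the weight of the sets with center $c$ that contain $y$.

Conversely, take an optimal solution and its nonempty level sets $\{y:z_c(y)>\theta\}$, weighted by Lebesgue measure in $\theta\ge0$. There are at most $t^2$ of them. They satisfy the hypothesis of Lemma~\ref{lem:extend} with $D=\Delta/2$, $\rho=\Delta/(16\sigma)$ and $s=s_t(\sigma)$.

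Let $h(t)$ be the least $h$ with $N_h>t$, so $h(t)\le\log^*t$. Let $\sigma_t$ attain the minimum
\[
c_t=\min_\sigma\ \sigma\big(\ln(2s_t(\sigma))+2^{h(t)}\big),
\]
and set $\rho_t=\Delta/(16\sigma_t)$. The \emph{plan} of time $t$ is an independent sample from Lemma~\ref{lem:extend} for this choice. It labels every point within distance $\rho_t$ of $X_t$, and its classes have diameter at most $\Delta/2+4\rho_t\le\Delta$.

\paragraph{Phases.}
Let $b(t)=\lceil\log_2\max_{t'\le t}c_{t'}\rceil$. If $X_i$ has a $(\sigma,s,\Delta/4)$-cover, then so does every shorter prefix. Rounding $\sigma$ up to a power of two, we get
\begin{equation}\label{eq:b}
2^{b(i)}=O\big(\sigma(\log s+2^{\log^*i})\big).
\end{equation}
A \emph{phase} is a maximal interval of times on which $(b(t),h(t))$ is constant. Both functions are nondecreasing, so different phases have different pairs. Let phase $k$ have the pair $(b_k,h_k)$, first time $T_k^-$ and last time $T_k^+$. Put $\delta_k=2^{h_k-b_k}\Delta/16$. For every $t$ in phase $k$, the inequality $c_t\le2^{b_k}$ gives
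\begin{equation}\label{eq:phase}
\rho_t\ge\delta_k\qquad\text{and}\qquad \ln(2s_t(\sigma_t))/\rho_t\le16\cdot2^{b_k}/\Delta .
\end{equation}

\paragraph{Labeling a Point.}
The point $x=x_i$ receives a label in three steps. Each step is a guarded labeling of the classes of the previous step, and uses independent randomness. The margin of $x$ is the minimum of the three margins $\partial_1(x),\partial_2(x),\partial_3(x)$.

\smallskip\noindent\emph{Step 1: choose a phase.} For each phase $k$, draw $\theta_k$ uniformly from $(0,\delta_k/2)$. Apply the first-hit rule to the functions $d(\cdot,X_{T_k^+})-\theta_k$. The function of the phase containing $i$ equals $-\theta_k$ at $x$, whenever that phase ends. So $x$ chooses its own phase or an earlier one, and the step can be performed at time $i$. A union bound gives
\[
\Pr[\partial_1(x)\le R]\le\sum_{k:\,T_k^-\le i}\frac{4R}{\delta_k}
\le\frac{64R}{\Delta}\sum_{b\le b(i)}\sum_{h\ge0}2^{b-h}\le256\cdot2^{b(i)}\frac R\Delta .
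\]

\smallskip\noindent\emph{Step 2: choose a time.} Suppose that $x$ chose phase $k$, and write $h=h_k$. Define a ramp of length $N_h$ by
\[
F_x(t)=5\cdot2^h\Big(3-\frac{4\,d(x,X_t)}{\delta_k}\Big)\qquad(0<t<N_h).
\]
This ramp is known at time $i$, since $d(x,X_t)=0$ for $t\ge i$. Label $x$ by $\tau=S_h(F_x)$, using one sample of $S_h$ for all points that chose phase $k$. The map $x\mapsto F_x$ is $\Lambda$-Lipschitz for $\Lambda=20\cdot2^h/\delta_k=320\cdot2^{b_k}/\Delta$. Hence this labeling is guarded with margin $\partial_2(x)=\mu(F_x)/\Lambda$. Conditioned on Step 1,
\[
\Pr[\partial_2(x)\le R]\le22\Lambda R=O(2^{b(i)})\cdot R/\Delta .
\]

\smallskip\noindent\emph{Step 3: follow the plan.} Label $x$ according to the plan of time $\tau'=\max\{\tau,T_k^-\}$.

We must check that this plan already exists and applies to $x$. Let $u=\min\{i,T_k^+\}$, which is a time in phase $k$. By Step 1, $d(x,X_u)<\delta_k/2$, so $F_x(u)>5\cdot2^h$. Since $\tau$ is a $(5\cdot2^h)$-crossing, this forces $\tau\le u<N_h$. The other crossing inequality, $F_x(\tau)\ge-5\cdot2^h$, now says that $d(x,X_\tau)\le\delta_k$. Thus $\tau'\le i$ lies in phase $k$, and $d(x,X_{\tau'})\le\delta_k\le\rho_{\tau'}$ by \eqref{eq:phase}. Conditioned on Steps 1 and 2, Lemma~\ref{lem:extend} and \eqref{eq:phase} give
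\[
\Pr[\partial_3(x)\le R]\le64\cdot2^{b(i)}R/\Delta .
\]

Each final class lies inside a class of one plan, so it has diameter at most $\Delta$. Adding the three bounds and using \eqref{eq:b} proves Theorem~\ref{thm:guarded}.

\paragraph{Running Time.}
Theorem~\ref{thm:main} needs only the labels. Since $c_t\le\ln(2t)+2^{h(t)}$, only $O(\log 2t)$ linear programs are solved at time $t$. The family defining a plan has total weight at most $t^2$. So one trial of Lemma~\ref{lem:extend} captures a given point with probability $\Omega(t^{-3})$, and trials are sampled only when needed. In Step 2, all indices have $O(i)$ bits, because $N_h\le2^{N_{h-1}}\le2^i$ when $h\ge1$. Finally, $G_F(a)$ is the score of the dyadic interval of length $2^a$ containing the first $t$ with $F(t)\ge0$, by property (ii). So Step 2 takes polynomial time. This completes the proof of Theorem~\ref{thm:main}.

\section{Online Embeddings: Proof of Theorem~\ref{thm:emb}}

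For every $i\in\Z$, run Theorem~\ref{thm:guarded} with $\Delta=2^i$. Precede it with one more first-hit test: draw $\theta$ uniformly from $[\Delta/4,\Delta/2]$, and give all points with $d(x,x_1)<\theta$ a \emph{special} label. The other points keep the labels of Theorem~\ref{thm:guarded}. We obtain online guarded labelings $(\ell_i,\partial_i)$ whose classes have diameter at most $2^i$. For an absolute constant $C\ge1$,
\[
\Pr[\partial_i(x)\le R]\le C\gamma R/2^i .
\]
When $2^i>4\,\diam(X)$, every point is special. Fix $x\ne y$ and write $D=d(x,y)$. There are $O(\log2\Phi)$ \emph{middle} scales, namely those with $D<2^i\le4\,\diam(X)$.

\smallskip\noindent\textbf{Ultrametrics.}
Set $d_U(x,y)=\max\{2^{i+1}:\ell_i(x)\ne\ell_i(y)\}$. This is an ultrametric, and each distance is fixed once both points have arrived. If the maximum is attained at $i$, then $x$ and $y$ share a class at scale $i+1$, so $d_U(x,y)\ge D$. The scales with $2^i\le D$ contribute at most $2D$ to $\E[d_U(x,y)]$. Each middle scale contributes at most $2^{i+1}\cdot C\gamma D/2^i$. Hence $\E[d_U(x,y)]=O(\gamma\log2\Phi)\cdot D$.

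\smallskip\noindent\textbf{Euclidean Space.}
Take orthonormal vectors $e_{i,\ell}$, indexed by scales and by the countably many possible labels. Let $f_i(x)=0$ if $x$ is special at scale $i$, and otherwise let
\[
f_i(x)=\min\{\partial_i(x),2^i\}\cdot e_{i,\ell_i(x)} .
\]
Put $f=\sum_if_i$. Since the labelings are guarded, $\|f_i(x)-f_i(y)\|\le\min\{\sqrt2\,D,\,2^{i+1}\}$. Summing squares over the small and middle scales gives $\|f(x)-f(y)\|^2=O(\log2\Phi)\cdot D^2$. In particular $f(x)\in\ell_2$, as $f(x_1)=0$.

For the other direction, choose $i$ with $D/2\le2^i<D$. Then $\ell_i(x)\ne\ell_i(y)$, so at least one of the two points is not special. With probability at least $1/2$, both margins exceed $2^i/(4C\gamma)$. Therefore $\E\|f(x)-f(y)\|^2=\Omega(D^2/\gamma^2)$.

As in \cite{BFT24}, regard $f(x)$ as an element of the separable Hilbert space $L_2(\Omega;\ell_2)$. Here $\Omega$ is the space of random seeds, a countable product of unit intervals fixed in advance. This element is determined by the prefix ending at $x$, and squared distances between such elements are the expectations above. We obtain a deterministic online embedding with distortion $O(\gamma\sqrt{\log2\Phi})$. \qed

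\section{Lower Bounds: Proofs of Theorems~\ref{thm:lb} and~\ref{thm:emblb}}

An \emph{online rule} assigns to each input sequence a function $\psi$ on its pairs of points, subject to two conditions. First, $\psi(x,y)$ depends only on the prefix ending at the later of $x$ and $y$. Second, $\psi(x,y)=\|f(x)-f(y)\|^2$ for some map $f$ into a Hilbert space.

Every $L_1$ pseudometric satisfies the second condition, and the condition is preserved by averaging. Thus a randomized online decomposition gives the rule $\psi(x,y)=\Pr[x\text{ and }y\text{ are separated}]$. A stochastic online embedding into $\ell_2$, $L_1$ or trees gives the rule of its expected distances. An adversary that reacts only to $\psi$ is oblivious, since $\psi$ does not depend on the random choices.

\begin{theorem}\label{thm:master}
Let $j\ge1$ and $n\ge\tow(j+5)$. For every online rule there is an $n$-point input, with minimum distance $1$ and diameter $K$, containing points with
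\[
d(x,y)=1,\qquad d(x',y')=K,\qquad \psi(x,y)\ge\tfrac12\psi(x',y').
\]
The input can be taken to be (a) a near-ultrametric with $K=2^j$, or (b) the shortest path metric of a series-parallel graph with $K=j+1$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:lb} and~\ref{thm:emblb}]
For Theorem~\ref{thm:lb}, let $n$ be large, and take $j=\log^*n-6$ and $\Delta=K/2$. The points $x',y'$ are always separated, so $x,y$ are separated with probability at least $1/2$. Hence $\beta\ge K/4$. The near-ultrametrics in question are $2$-decomposable: the classes of the relation $u\le\Delta/2$ have diameter at most $\Delta$, and cut no ball of radius at most $\Delta/2$.

For Theorem~\ref{thm:emblb}, take $K=\Phi$. The expansion is at least $\psi(x,y)$ and the contraction is at least $K/\psi(x',y')$, so the distortion is at least $K/2$.
\end{proof}

\subsection{Schemes}

Define
\[
p_0=\tfrac14,\quad p_{j+1}=p_j^2/2,\qquad B_0=32,\quad B_{j+1}=2^{B_j^2},\qquad M_j=B_j^2+1 .
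\]
Routine inductions give $1/p_{j+1}\le B_j$ and $4B_j^2\le\tow(j+4)$. Also $(M_j+1)^{B_j}\le B_{j+1}$ and $B_j^6\le B_{j+1}\le\tow(j+5)$.

A \emph{kernel} on a finite set is the Gram matrix $q$ of a family of unit vectors indexed by that set.

\begin{lemma}\label{lem:star}
Let $q$ be a kernel. If $q(u,z_i)\ge p_j$ for $i=1,\dots,k$, and $q(z_i,z_{i'})<p_{j+1}$ for all $i\ne i'$, then $k\le B_j$.
\end{lemma}

\begin{proof}
Identifying elements with their vectors, $(kp_j)^2\le\|\sum_iz_i\|^2\le k+k^2p_j^2/2$. Hence $k\le2/p_j^2=1/p_{j+1}\le B_j$.
\end{proof}

For a node $v$ of a rooted forest $\Theta$, let $\Theta_v$ be its subtree, including $v$. Two nodes are \emph{incomparable} if neither is an ancestor of the other.

\begin{definition}[Scheme]
A \emph{$K$-scheme} is a rooted forest $\Theta$, together with a metric $d_q$ on $\Theta$ for every kernel $q$ on $\Theta$. All nonzero distances lie in $[1,K]$, and:
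\begin{enumerate}\itemsep0pt
\item[(S1)] Incomparable nodes are at distance $K$.
\item[(S2)] The restriction of $d_q$ to $\Theta_v$ depends only on the restriction of $q$ to $\Theta_v\setminus\{v\}$.
\end{enumerate}
The scheme has \emph{level $j$} if, in addition:
\begin{enumerate}
\item[(S3)] Whenever $q<p_j$ on all incomparable pairs, some pair has $d_q(u,v)=1$ and $q(u,v)<1/4$.
\end{enumerate}
\end{definition}

Two incomparable nodes at distance $1$ form a $1$-scheme of level $0$. The next lemma turns a scheme into an adversary.

\begin{lemma}\label{lem:adversary}
Consider a $K$-scheme of level $j$ with at most $B_j$ nodes, and let $m=B_j^4+1$. For every online rule, there is a kernel $q$ and an ordering of $m$ copies of $(\Theta,d_q)$, placed at mutual distance $K$, in which some pairs satisfy $d(x,y)=1$, $d(x',y')=K$ and $\psi(x,y)\ge\psi(x',y')/2$.
\end{lemma}

\begin{proof}
We process the nodes in post-order, and present $m$ points $(v,1),\dots,(v,m)$ for each node $v$. For a processed node $u$, let $\bar f(u)$ be the average of its $m$ images, and put
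\[
g(u)=\big(f(u,i)-\bar f(u)\big)_{i=1}^m,\qquad q(u,u')=\frac{\langle g(u),g(u')\rangle}{\|g(u)\|\,\|g(u')\|} .
\]
If $g(u)=0$, let $q(u,u)=1$ and $q(u,u')=0$ for $u'\neq u$. This is a kernel, and it is determined by $\psi$.

Just before processing $v$, we renumber the copies of each child subtree $\Theta_c$. That is, we apply one permutation $\pi_c$ to the second index of all points $(u,i)$ with $u\in\Theta_c$. This does not change $q$ inside $\Theta_c$. We claim that the permutations can be chosen so that $q(u,u')<p_j$ whenever $u$ and $u'$ lie in different child subtrees.

Choose them uniformly and independently. Then $\langle g(u),g(u')\rangle=\sum_ia_{i,\pi(i)}$ for a uniform permutation $\pi$, where $a_{ik}=\langle g(u)_i,g(u')_k\rangle$ is computed before the renumbering. All row and column sums of $(a_{ik})$ vanish, so $\sum_{i'\ne i,\,k'\ne k}a_{i'k'}=a_{ik}$. Consequently
\[
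\E\Big(\sum_ia_{i,\pi(i)}\Big)^2=\Big(\frac1m+\frac1{m(m-1)}\Big)\sum_{i,k}a_{ik}^2\le\frac{\|g(u)\|^2\|g(u')\|^2}{m-1}.
\]
Thus $\Pr[q(u,u')\ge p_j]\le1/((m-1)p_j^2)\le B_j^{-2}$. There are fewer than $B_j^2$ pairs, which proves the claim.

Now $q$ is fixed on $\Theta_v\setminus\{v\}$, since later renumberings act on this whole set at once. By (S2), it determines $d_q$ on $\Theta_v$. Present $(v,i)$ at distance $d_q(u,v)$ from $(u,i)$ for $u\in\Theta_v$, and at distance $K$ from every other point. By (S1), this agrees with the earlier distances. Each sequence presented so far is part of $m$ copies of some $(\Theta,d_q)$, as one sees by extending the current kernel with orthogonal vectors. So the rule is only ever applied to legitimate prefixes. At the end, renumber the trees of the forest in the same way.

We now have $q<p_j$ on all incomparable pairs. By (S3), some $u,v$ have $d_q(u,v)=1$ and $q(u,v)<1/4$. Let $\psi_0$ be the least value of $\psi$ on a pair at distance $K$. Every node $w$ satisfies
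\[
\|g(w)\|^2=\frac1m\sum_{i<i'}\psi\big((w,i),(w,i')\big)\ge\frac{m-1}2\,\psi_0 .
\]
Subtracting the average is an orthogonal projection, so
\[
\sum_i\psi\big((u,i),(v,i)\big)\ge\|g(u)-g(v)\|^2\ge\tfrac34\big(\|g(u)\|^2+\|g(v)\|^2\big)\ge\tfrac34(m-1)\psi_0 .
\]
Some term on the left is therefore at least $\psi_0/2$.
\end{proof}

\subsection{Near-Ultrametrics}

Call a metric \emph{tight} if, for every $i\in\Z$, each connected component of the graph of pairs at distance less than $2^i$ has diameter at most $2^i$. A tight metric is a near-ultrametric. Indeed, let $u(x,y)$ be the least possible length of the longest step in a chain from $x$ to $y$. This is an ultrametric with $u\le d$. If $2^{i-1}\le u(x,y)<2^i$, then $d(x,y)\le2^i\le2u(x,y)$.

\begin{lemma}\label{lem:ultra}
For every $j\ge0$ there is a $2^j$-scheme of level $j$ with at most $B_j$ nodes, all of whose metrics are tight.
\end{lemma}

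\begin{proof}
For $j=0$ take two incomparable nodes. Suppose we have such a scheme for $j$, with $K=2^j$. We call it the \emph{old} scheme. Number the nodes of its forest $\Theta$ as $1,\dots,N$ in post-order, so that $\Theta_t=\{\lo(t),\dots,t\}$ is an interval. Let $\Theta'$ be the complete $M_j$-ary tree with $N$ layers, where the leaves form layer $1$ and the root forms layer $N$. It has at most $M_j^N\le B_{j+1}$ nodes. Fix a kernel $q$ on $\Theta'$.

\smallskip\noindent\emph{Cores.}
For each node $v$ in layer $t$, we define a downward path $C(v)$ from $v$ to layer $\lo(t)$, called its \emph{core}. The definition proceeds from the lower layers up, using the following operation on a downward path $P$. A child $c$ of the bottom node of $P$ is \emph{good} if $q(u,z)<p_j$ for all $u\in P$ and $z\in\Theta'_c$. To \emph{extend} $P$, append $C(c)$, where $c$ is the first good child, or the first child if none is good.

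If $\lo(t)=t$, let $C(v)=\{v\}$. Otherwise, start with the core of the first child of $v$, extend it until it reaches layer $\lo(t)$, and put $v$ on top. The cores used in this process occupy the layers of the child subtrees of $t$ in $\Theta$, from last to first. Note that $C(v)$ depends only on the restriction of $q$ to $\Theta'_v\setminus\{v\}$. Also, $u\in C(v)$ implies $C(u)\subseteq C(v)$. If two cores meet, then the top of one lies on the other, so they are nested.

The layers identify $C(v)$ with $\Theta_t$. By (S2), the old scheme then gives a metric on $C(v)$, which we call its \emph{old metric}. The old metrics of nested cores agree.

\smallskip\noindent\emph{The new metric.}
Form a weighted graph $H$ on $\Theta'$. Join each $v$ to every other node of $C(v)$ by a \emph{core edge}, whose length is their old distance. Join $v$ to every proper descendant of the bottom node of $C(v)$ by an edge of length $K$. Let $d'_q$ be the shortest path metric of $H$, truncated at $2K$. All nonzero distances lie in $[1,2K]$.

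Any two nodes $y,y'$ of a core, with $y$ above $y'$, are joined by an edge whose length is their old distance. Indeed, either $y'\in C(y)$, or $y'$ lies below $C(y)$. In the second case their layers are incomparable in $\Theta$, so the old distance is $K$.

Every edge joins comparable nodes. Consider two edges $yv$ and $vy'$ from $v$ to distinct descendants, of total length less than $2K$. We claim that $yy'$ is an edge of at most that length. If $y,y'\in C(v)$, this is the triangle inequality in the old metric. If $y\in C(v)$ and $y'$ lies below $C(v)$, then $y'$ lies below $C(y)$, so $yy'$ has length $K$, the same as $vy'$. They cannot both lie below $C(v)$, as the total would be $2K$.

Hence two nodes at distance less than $2K$ are joined by a shortest path that first descends and then ascends. Its endpoints are comparable, which proves (S1). It stays in the subtree of its higher endpoint, which proves (S2).

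\smallskip\noindent\emph{Tightness.}
There is nothing to prove for $2^i\ge2K$. For $2^i\le K$, a component of the graph $\{d'_q<2^i\}$ is connected by edges of $H$ of length less than $2^i$. These are core edges. Since cores that meet are nested, the component lies in a single core. It is connected there by pairs at old distance less than $2^i$. So its old diameter is at most $2^i$, and $d'_q$ is at most the old metric.

\smallskip\noindent\emph{Level.}
Suppose that $q<p_{j+1}$ on all incomparable pairs of $\Theta'$. Nodes below different children of a node are incomparable. By Lemma~\ref{lem:star}, each node of a path $P$ prevents at most $B_j$ children from being good. Since $|P|\le B_j$ and $M_j>B_j^2$, every extension finds a good child.

Extend the core of the root until it reaches layer $1$, and identify the resulting path with $\Theta$. Two nodes of this path that are incomparable in $\Theta$ lie in different child subtrees of some node, or in different trees of $\Theta$. So in some extension, one of them was on $P$ and the other was in the appended core. Their kernel value is therefore less than $p_j$. By (S3) for the old scheme, the path contains a pair at old distance $1$ with $q<1/4$. As with cores, this pair is joined by an edge of length $1$. Thus the new scheme has level $j+1$.
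\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}(a)]
Apply Lemma~\ref{lem:adversary} to this scheme. It uses at most $B_j^6\le n$ points. Add further points, at distance $K$ from all others, until there are $n$. Since $K=2^j$, a union of tight metrics of diameter at most $K$ at mutual distance $K$ is tight.
\end{proof}

\subsection{Series-Parallel Graphs}

Here the metrics will be truncated tree metrics. A \emph{program} is an expression formed from the three instructions below. Its \emph{points} are its $\Mark$ instructions, and its \emph{size} is the number of its $\Vertex$ instructions. Given a kernel $q$ on the points, a \emph{run} of the program builds a tree with unit edges and places the points at distinct vertices.
\begin{itemize}\itemsep1pt
\item $\Vertex$ creates a single vertex.
\item $\Mark(Q)$ runs $Q$ and places a new point at an unoccupied vertex. The vertex is selected by a function of the restriction of $q$ to the points of $Q$.
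\item $\Link(Q_1,Q_2)$ runs $Q_1$ and $Q_2$, and joins a vertex of the first tree to a vertex of the second by an edge. These vertices are the \emph{ports}. The port of $Q_i$ is selected by a function of the restriction of $q$ to the points of $Q_i$.
\end{itemize}
The selecting functions are part of the program. A program has \emph{gap $j$} if, in every run and at every link, the port of $Q_1$ is at distance at least $j$ from all points of $Q_1$.

The nesting of the $\Mark$ instructions makes the points into a rooted forest. Two points are incomparable exactly when they lie in different arguments of some link. With gap $j$, such points are at distance at least $j+1$. So the tree distance, truncated at $j+1$, defines a $(j+1)$-scheme.

\begin{lemma}\label{lem:tree}
For every $j\ge0$ there is a program of size at most $B_j$ and gap $j$ whose scheme has level $j$.
\end{lemma}

\begin{proof}
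For $j=0$ take $\Link(\Mark(\Vertex),\Mark(\Vertex))$. Let $P$ be a program for $j$. By a \emph{subprogram} we mean an occurrence of a subexpression in $P$. A subprogram $Q$ \emph{awaits} $Q_1$ if $P$ contains an instruction $\Link(Q_1,Q_2)$ with $Q$ inside $Q_2$, or equal to it.

\smallskip\noindent\emph{Construction.}
For each subprogram $Q$, in post-order, we define a program $\widehat Q$. In each run of $\widehat Q$ we also define a subtree, called the \emph{core}. It depends only on the kernel on the points of $\widehat Q$, and satisfies two invariants.
\begin{enumerate}\itemsep1pt
\item[(I1)] The core, with the points lying on it, is a run of $Q$ for the restriction of $q$ to these points.
\item[(I2)] The rest of the tree consists of runs of programs $\widehat{Q_1}$, with $Q_1$ earlier in the post-order, each hanging from a core vertex by a single edge. For every $Q_1$ awaited by $Q$, at least $M_j$ such copies of $\widehat{Q_1}$ hang from each core vertex.
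\end{enumerate}
A copy of $\widehat{Q_1}$ always hangs by the vertex of its own core that $P$ selects as the port of $Q_1$. We call this vertex the \emph{handle} of the copy. The three cases are as follows.
\begin{itemize}\itemsep1pt
\item If $Q=\Vertex$, then $\widehat Q$ creates a vertex $w$. For every $Q_1$ awaited by $Q$, it then attaches $M_j$ copies of $\widehat{Q_1}$, one after another. Each is attached by a link whose first argument is the program so far, with port $w$, and whose second argument is the new copy, with its handle as the port. The core is $\{w\}$.
\item If $Q=\Mark(Q')$, then $\widehat Q=\Mark(\widehat{Q'})$. The new point is placed where $Q$ would place it in the core of $\widehat{Q'}$. The core is the same subtree.
\item If $Q=\Link(Q_1,Q_2)$, then $\widehat Q$ is the same program as $\widehat{Q_2}$, with a larger core. Let $w$ be the port that $Q$ selects in the core of $\widehat{Q_2}$. Call one of the $M_j$ copies of $\widehat{Q_1}$ at $w$ \emph{good} if $q(u,z)<p_j$ for every point $u$ of the core of $\widehat{Q_2}$ and every point $z$ of the copy. Take the first good copy, or the first copy if none is good. Add its core, and the edge from its handle to $w$, to the core.
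\end{itemize}
The invariants are immediate in the first two cases. In the third, (I1) holds because each port depends only on its own argument. For (I2), note that whatever $Q$ awaits is awaited by both $Q_1$ and $Q_2$. We show that $\widehat P$ is a program for $j+1$.

\smallskip\noindent\emph{Gap.}
We claim that the handle of a copy of $\widehat{Q_1}$ is at distance at least $j$ from all points of the copy. For points on its core, this follows from (I1) and the gap of $P$. Every other point lies in a hanging copy, and by induction it is at distance at least $j$ from the handle of that copy. So it is at distance at least $j+1$ from the core, which proves the claim.

All links of $\widehat P$ come from the first case above. The points of the first argument lie in copies already attached to $w$, so they are at distance at least $j+1$ from $w$. Hence $\widehat P$ has gap $j+1$.

\smallskip\noindent\emph{Size.}
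Let $V_1,\dots,V_k$ be the $\Vertex$ instructions of $P$ from left to right, with $k\le B_j$. The size of $\widehat Q$ equals the size of $\widehat{V_i}$, where $V_i$ is the last of them in $Q$. The subprograms awaited by $V_i$ are disjoint and lie to its left. The sizes $n_i$ of the programs $\widehat{V_i}$ therefore satisfy $n_i\le1+M_j\sum_{i'<i}n_{i'}$. This gives $n_k\le(M_j+1)^{k-1}\le B_{j+1}$.

\smallskip\noindent\emph{Level.}
Suppose that $q<p_{j+1}$ on all incomparable pairs of points of $\widehat P$. Points in different copies attached to the same vertex are incomparable. In the third case above, the core of $\widehat{Q_2}$ has at most $B_j$ points. By Lemma~\ref{lem:star}, each prevents at most $B_j$ copies from being good. So a good copy always exists. It follows that the core of $\widehat P$ is a run of $P$ in which all incomparable pairs have $q<p_j$. By (S3) for $P$, it contains two points with $q<1/4$ at truncated distance $1$. These points are adjacent in the tree: this is clear for $j\ge1$, and for $j=0$ the core is a single edge. Thus the scheme of $\widehat P$ has level $j+1$.
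\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}(b)]
Apply Lemma~\ref{lem:adversary} to the scheme of Lemma~\ref{lem:tree}, with $K=j+1\ge2$. The points lie on $m$ disjoint trees, which have at most $mB_j<n$ vertices in total. Add isolated vertices until the forest has $n-1$ vertices. Then add one more vertex, joined to all others by edges of length $K/2$.

A forest plus one vertex is $K_4$-minor-free. The distance between two forest vertices is their distance in the forest, truncated at $K$, which agrees with the metric presented so far. Finally, present the remaining vertices in any order.
\end{proof}

\section{Conclusions}

Every offline padded decomposition can be matched online up to a factor $O(2^{\log^*n})$, and this factor is optimal. The algorithm uses nothing about the metric beyond the existence of a good offline decomposition. We close with three questions.

\begin{enumerate}
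\item For exactly planar or minor-free metrics, the optimal padding lies between $\Omega(\log^*n)$ and $O(2^{\log^*n})$. By Theorem~\ref{thm:lb}(a), a better upper bound would have to use a property that is destroyed by distortion $2$. What is the right answer, even for series-parallel graphs?
\item Some spaces, such as high-dimensional Euclidean space, have much better separating decompositions than padded ones. Does an analogue of Theorem~\ref{thm:main} hold when only the offline probability of separating pairs is bounded?
\item Theorem~\ref{thm:emb} pays the factor $2^{\log^*n}$ at every scale, while our lower bound uses a single scale. Is the product of the two losses necessary?
\end{enumerate}

\begin{thebibliography}{CLN+23}\small

\bibitem[Bar96]{Bar96} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem[BFT24]{BFT24} S.~Bhore, A.~Filtser, and C.~D. T\'oth. Online duet between metric embeddings and minimum-weight perfect matchings. In \emph{SODA}, 2024. arXiv:2310.14078.

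\bibitem[BFU20]{BFU20} Y.~Bartal, N.~Fandina, and S.~W. Umboh. Online probabilistic metric embedding: a general framework for bypassing inherent bounds. In \emph{SODA}, 2020. arXiv:2408.16298.

\bibitem[BNS13]{BNS13} A.~Beimel, K.~Nissim, and U.~Stemmer. Private learning and sanitization: pure vs.\ approximate differential privacy. In \emph{APPROX-RANDOM}, 2013.

\bibitem[BNSV15]{BNSV15} M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015.

\bibitem[CF25]{CF25} J.~Conroy and A.~Filtser. How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs. In \emph{STOC}, 2025. arXiv:2504.00278.

\bibitem[CH26]{CH26} C.~Coester and Y.~Huang. Online monotone metric embeddings. arXiv:2604.27059, 2026.

\bibitem[CLN+23]{CLNSS23} E.~Cohen, X.~Lyu, J.~Nelson, T.~Sarl\'os, and U.~Stemmer. \~Optimal differentially private learning of thresholds and quasi-concave optimization. In \emph{STOC}, 2023. arXiv:2211.06387.

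\bibitem[CV86]{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70:32--53, 1986.

\bibitem[ER52]{ER52} P.~Erd\H{o}s and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc.} (3), 2:417--439, 1952.

\bibitem[GHK04]{GHK04} J.~Grytczuk, M.~Ha{\l}uszczak, and H.~A. Kierstead. On-line Ramsey theory. \emph{Electron. J. Combin.}, 11, 2004.

\bibitem[GKL03]{GKL03} A.~Gupta, R.~Krauthgamer, and J.~R. Lee. Bounded geometries, fractals, and low-distortion embeddings. In \emph{FOCS}, 2003.

\bibitem[GNRS04]{GNRS04} A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair. Cuts, trees and $\ell_1$-embeddings of graphs. \emph{Combinatorica}, 24:233--269, 2004.

\bibitem[ILPS22]{ILPS22} R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.

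\bibitem[IMSZ10]{IMSZ10} P.~Indyk, A.~Magen, A.~Sidiropoulos, and A.~Zouzias. Online embeddings. In \emph{APPROX-RANDOM}, 2010.

\bibitem[KPR93]{KPR93} P.~Klein, S.~Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{STOC}, 1993.

\bibitem[KR11]{KR11} R.~Krauthgamer and T.~Roughgarden. Metric clustering via consistent labeling. \emph{Theory of Computing}, 7:49--74, 2011.

\bibitem[LN05]{LN05} J.~R. Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.}, 160:59--95, 2005.

\bibitem[NR81]{NR81} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Simple proof of the existence of restricted Ramsey graphs by means of a partite construction. \emph{Combinatorica}, 1:199--202, 1981.

\bibitem[NR20]{NR20} I.~Newman and Y.~Rabinovich. Online embedding of metrics. 2020. Full version: arXiv:2303.15945.

\bibitem[Rao99]{Rao99} S.~Rao. Small distortion and volume preserving embeddings for planar and Euclidean metrics. In \emph{SoCG}, 1999.

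\end{thebibliography}

\end{document}
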